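\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\bn}{\mathbf n}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\sq}{\mathsf q}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\Res}{Res}

\title{Separated variables, wave functions and measure\\ for supersymmetric rational spin chains}
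\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We separate the variables in twisted inhomogeneous $\gl(N|N)$ and $\gl(N+1|N)$ spin chains in compact and non-compact oscillator representations. This includes the $\mathfrak{psu}(2,2|4)$ singleton chain of $\mathcal N=4$ super Yang--Mills theory. The separated basis does not depend on the twist eigenvalues and is labelled by points of a half-integer lattice. Every Bethe wave function is a Berezin integral of a product of super Baxter functions, whose even and odd components are linked by the fermionic QQ-relation. The measure turns out to be flat, and overlaps of Bethe states with factorised states are single determinants. Our main tool is an extension of the Bethe algebra by odd generators.
\end{abstract}

\section{Introduction}

Separation of variables (SoV) solves a quantum integrable model by exhibiting covectors $\langle\bx|$ on which the eigenvectors of the conserved charges take the form $\langle\bx|\Psi\rangle=\prod_\sigma Q(x_\sigma)$. For a spin chain, three further properties make such a formula useful.

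Firstly, the basis should be rigid. It should stay the same when the twist eigenvalues vary, so that states of different chains can be compared in it.

Secondly, the factors should be Baxter Q-functions, since these survive in models where little else is known.

Finally, the measure should be explicit, so that overlaps can be computed from the wave functions.

Sklyanin obtained such a construction for $\gl(2)$ \cite{Skl}, and by now it is well developed for $\gl(N)$. In this paper we give it for superalgebras. We fix conventions before reviewing what was known.

We take $\gl(m|N)$ with $m=N$ or $m=N+1$; other ranks are treated in section~\ref{sec:basis} and in the conclusions. The twist has even eigenvalues $z_1,\dots,z_m$ and odd eigenvalues $w_1,\dots,w_N$, all distinct and non-zero. Let $\eta$ be a Grassmann variable, and let $A=\CC[\lambda^{\pm1},\eta]$ have the basis $v_j=\lambda^j$, $v_{j+1/2}=\eta\lambda^j$. We realise $\CC^{m|N}$ as
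\begin{equation}\label{U}
U=\CC[\lambda^{\pm1}]\Big/\prod_a(\lambda-z_a)\ \oplus\ \eta\,\CC[\lambda^{\pm1}]\Big/\prod_i(\lambda-w_i)\,,
\end{equation}
and the twist $G$ as multiplication by $\lambda$. The $v_c$ with $c=0,\hf,\dots,c_*$, where $c_*=(m+N-1)/2$, form a basis of $U$ in which $G$ is a pair of companion matrices. An object is \emph{twist-independent} if, written in this basis, it does not depend on $z_a,w_i$.

States are functions of $\phi=\sum_c\phi_cv_c$, with $\phi_c$ odd for half-integer $c$. The coordinates that diagonalise the twist are $B_a=\sum_j\phi_jz_a^j$ and $\psi_i=\sum_j\phi_{j+1/2}w_i^j$. Fix $0\le p<m$. The oscillator representation $\mathcal F_S$ of $\mathfrak u(p,m-p|N)$ is spanned by the monomials
\begin{equation}\label{mono}
\prod_aB_a^{\nu_a}\prod_i\psi_i^{\kappa_i}\quad\text{of degree }S\,,\qquad \nu_a<0\ \ (a\le p)\,,\qquad \nu_a\ge0\ \ (a>p)\,,
\end{equation}
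where a monomial with $\nu_a\ge0$ for some $a\le p$ is discarded. The compact case $p=0$ has $\mathcal F_S^*=\Sym^SU$. The singleton of $\mathfrak{psu}(2,2|4)$, which carries the one-loop dilatation operator \cite{BS}, has $m=N=4$, $p=2$, $S=0$. The space of states is $\cH=\bigotimes_{\alpha=1}^L\mathcal F_{S_\alpha}$.

We write operators through their action on the covectors $\bigotimes_\alpha\Sym^{S_\alpha}U$ of compact chains. Let $\mathcal P_j$ be the sum of the graded transpositions of the $j$-th factor of an auxiliary space $\Sym^sU$ with the factors of a site. The fused R-matrices and the commuting transfer matrices are
\begin{equation}
R^{(s)}(u)=(u+s-1-\mathcal P_s)\cdots(u-\mathcal P_1)\,,\qquad
\T_{1,s}(u)=\str\,G\,R_1^{(s)}(u-\theta_1)\cdots R_L^{(s)}(u-\theta_L)\,.
\end{equation}
They lie in $\cD^{\otimes L}$, where $\cD$ is the algebra of degree-preserving polynomial differential operators in $\phi$. Hence they act on $\cH$ for every $p$, and identities between them can be checked for $p=0$. We always assume $\theta_\alpha-\theta_\beta\notin\ZZ$ for $\alpha\ne\beta$, and put $Q_\theta(u)=\prod_\alpha(u-\theta_\alpha)$. \emph{Generic} $\theta$ means outside a countable union of hypersurfaces. The \emph{decoupling limit} is $\theta_\alpha=\vartheta_\alpha/\epsilon$ with $\epsilon\to0$. The sign $\propto$ hides a non-zero constant, and we ignore signs that depend only on a chosen order of odd factors.

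For $\gl(N)$, Gromov, Levkovich-Maslyuk and Sizov proposed an operator $\mathbb B$ whose roots are the separated variables \cite{GLS}. Maillet and Niccoli generated separated bases by acting with transfer matrices on a reference covector \cite{MN}. Ryan and Volin joined these ideas in the companion twist frame, where fused transfer matrices produce a twist-independent basis, first for rectangular \cite{RV1} and then for all finite-dimensional representations \cite{RV2}. The measure was derived from orthogonality relations for the Baxter equation in \cite{CGL,GLRV,GLR}. We use all of these ideas.

The supersymmetric problem, raised at the end of \cite{RV1}, has resisted this approach. The analogue of $\mathbb B$ found in \cite{GL} creates eigenstates for $\gl(1|1)$ and $\gl(1|2)$ but does not commute with itself. The closest result to ours is due to Maillet, Niccoli and Vignoli \cite{MNV}. They showed that, in the defining representation of any $\gl(m|n)$, powers of the transfer matrix acting on a generic covector form a basis, so that the wave functions are monomials in its eigenvalues. That basis depends on the twist and on the covector, and no measure is given for it. The recent computation of $\mathfrak{su}(4)$ structure constants in \cite{BBLR} names the inclusion of fermions as one of the two major steps towards the full $\mathfrak{psu}(2,2|4)$ state space, the other being higher rank.

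The obstacle is easy to state. Transfer matrices preserve the fermion number, so they cannot generate a basis from a single vacuum. We remove it by adjoining odd operators which supercommute with the transfer matrices and with each other. The price is that a wave function becomes a Berezin integral of a product.

In section 2 we construct this supercommutative algebra. In section 3 we obtain the basis and the wave functions of compact chains (Theorem~\ref{T1}). Section 4 extends both to non-compact chains (Theorem~\ref{T2}), and section 5 gives the measure (Theorem~\ref{T3}).

\section{The algebra of separated variables}

In this section and the next, $p=0$. We lift covectors from $U$ to $A$, where the twist eigenvalues do not appear at all. Put $d=\sum_\alpha S_\alpha$ and
\[
\cM=\bigotimes_\alpha\Sym^{S_\alpha}A\,.
\]
Its elements are Laurent superpolynomials in $d$ particles $(\lambda_r,\eta_r)$, symmetric within the block $[\alpha]$ of particles of each site. The polynomial ones form $\cM_+$. For every twist, \eqref{U} gives a projection $\cM\to\cH^*$. For a set $X$ of particles we write $\lambda_X=\prod_{r\in X}\lambda_r$ and $\eta_X=\sum_{r\in X}\eta_r$.

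\subsection{The case of one site}

Define the elementary symmetric superpolynomials $\be_x$, $x=0,\hf,\dots,S$, by
\begin{equation}
\prod_{r=1}^S(1-y\lambda_r+\zeta\eta_r)=\sum_s\be_sy^s+\zeta\sum_s\be_{s+1/2}\,y^s\,,
\end{equation}
with $\zeta$ odd. To a sequence $\bx=(x_1,\dots,x_N)$ in $\hf\ZZ$, extended by $x_0=S$ and $x_{N+1}=0$, attach the occupation numbers
\begin{equation}\label{labels}
n_j=\lfloor x_j\rfloor-\lceil x_{j+1}\rceil\,,\qquad n_{j-1/2}=\lceil x_j\rceil-\lfloor x_j\rfloor\,.
\end{equation}
They satisfy $\sum n_c=S$ and $\sum cn_c=\sum_{j=1}^Nx_j$. Call $\bx$ \emph{admissible} if $n_j<0$ for $0\le j<p$, $n_j\ge0$ for $p\le j\le N$, and in addition $n_N=0$ when $m=N$. For $p=0$ this means $S\ge x_1\ge\dots\ge x_N\ge0$ with no half-integer repeated, and $x_N\le\hf$ if $m=N$.

Order monomials $v_{c_1}\otimes\dots\otimes v_{c_S}$ lexicographically. The leading monomial of $\be_x$ has $c_r=\min(1,\max(0,x-r+1))$. Multiplying these, we find that the leading monomial of $\prod_j\be_{x_j}$ has $n_c$ particles in the state $v_c$. Two classical facts follow \cite{Sol,DLM}.
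\begin{itemize}
\item[(E1)] $\be_{1/2},\be_1,\dots,\be_S$ freely generate the supercommutative algebra of symmetric superpolynomials.
\item[(E2)] The symmetric superpolynomials of degree at most $k$ in each pair $(\lambda_r,\eta_r)$ are the polynomials of degree at most $k$ in the $\be_x$.
\end{itemize}
It is natural to parametrise $\phi$ by its roots,
\begin{equation}\label{roots}
\phi(y,\zeta)=\prod_{j=1}^N(1-y_j\lambda+\zeta_j\eta)\,,\qquad y_N=0\ \text{ if }m=N\,.
\end{equation}
Then $\phi_c=\be_c(y,\zeta)$. Pairing a state with $\prod_j\be_{x_j}$ extracts a Taylor coefficient of $\Psi(\phi(y,\zeta))$. An eigenvector \eqref{mono} of the one-site chain becomes
\[
\int\prod_{i:\,\kappa_i=1}d\xi_i\ \prod_{j=1}^N\Big[\prod_a(1-y_jz_a)^{\nu_a}\prod_i(1-y_jw_i+\zeta_j\xi_i)^{\kappa_i}\Big]\,.
\]
This is the structure that we shall reproduce for every $L$.

\subsection{Transfer matrices on superpolynomials}

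Let $(u)_k=u(u+1)\cdots(u+k-1)$. Let $\mathsf X_l$ be the sum of all products of $l$ disjoint transpositions between the auxiliary space and a site. Let $K_+$ move one quantum from the auxiliary space to the site, and let $K_-$ move one back. Then
\begin{equation}\label{Rexp}
R^{(s)}(u)=\sum_l(-1)^l(u)_{s-l}\,\mathsf X_l\,,\qquad
\cR(u)\equiv\frac{R^{(s)}(u)}{(u+1)_s}=\sum_r\frac{(-1)^r}{r!\,(u+1)_r}K_-^rK_+^r\,.
\end{equation}
The first formula follows by induction on $s$, since on symmetric tensors $\mathcal P_{s+1}\mathsf X_l$ equals $l\,\mathsf X_l$ plus the terms with a new disjoint transposition. The second follows from $K_-^rK_+^r=r!^2\sum_l\binom{s-l}{r-l}\mathsf X_l/l!$ and the Chu--Vandermonde identity.

At $u=0$ only $\mathsf X_s$ survives, and it removes the supertrace. Thus
\begin{equation}\label{tdef}
t_{\alpha,s}\equiv\frac{\T_{1,s}(\theta_\alpha)}{\prod_{j=1}^sQ_\theta(\theta_\alpha+j)}
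=(-1)^s\sum_{X\subset[\alpha],\,|X|=s}\cR_{X,\alpha+1}\cdots\cR_{X,L}\ \lambda_X\ \cR_{X,1}\cdots\cR_{X,\alpha-1}\,,
\end{equation}
where $\cR_{X,\beta}=\cR(\theta_\alpha-\theta_\beta)$ scatters $X$ on the site $\beta$. The right-hand side contains only permutations and $\lambda$'s, so it defines an operator on $\cM$. These operators commute, because a finite-dimensional subspace of $\cM$ embeds in $\cH^*$ when $N$ is large. They also commute with symmetric functions of the $\lambda_r$, and with
\[
\Xi[\pi]=\sum_r\eta_r\,\pi(\lambda_r)\,,\qquad Z[\pi]=\sum_r\pi(\lambda_r)\,\eta_r\partial_{\eta_r}\,,\qquad \pi\in\CC[\lambda^{\pm1}]\,.
\]
We abbreviate $Z=Z[\lambda]$. In the decoupling limit $t_{\alpha,s}$ becomes multiplication by $\be_s^{[\alpha]}$, the polynomial $\be_s$ of the block $[\alpha]$.

We need two standard properties. First, R-matrices intertwine chains that differ in the order of their sites. They are invertible because $\mathcal P_j$ has integer eigenvalues. They and their inverses are combinations of permutations, and they rescale the vector $1$. So in proving a statement about the site $\alpha$ we may assume $\alpha=L$. Second, $h_\alpha\equiv t_{\alpha,S_\alpha}$ is invertible, and by unitarity of $R$ the product telescopes:
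\begin{equation}\label{tele}
h_L\cdots h_1\propto\lambda_1\cdots\lambda_d\,.
\end{equation}

\subsection{Commutation relation between $\X$ and the transfer matrices}

Let $\omega:\hf\ZZ\to\CC$ satisfy $\omega(0)=0$ and $\omega(c+1)=\omega(c)+\omega(1)$. We also write $\omega$ for the operator $v_c\mapsto\omega(c)v_c$. On two particles define
\begin{equation}\label{rho}
\rho_{12}\,v_c\otimes v_{c'}=(-1)^{4cc'}\sum_{g\in c'+\ZZ}\big(\omega(g)-\omega(c)\big)\big([g\ge c']-[g\ge c]\big)\,v_g\otimes v_{c+c'-g}\,,
\end{equation}
where $[\,\cdot\,]$ is $1$ or $0$ according to whether the inequality holds. Only $g$ between $c$ and $c'$ contribute, as in the Cremmer--Gervais r-matrix \cite{CG}. Let $P$ be the graded transposition. The operator $\rho_{21}=P\rho_{12}P$ is given by \eqref{rho} with $[g>c']$ in place of $[g\ge c']$. Therefore
\begin{equation}\label{rhorel}
\rho_{12}-\rho_{21}=(\omega_1-\omega_2)P\,,\qquad \rho_{21}\,\lambda_1=\lambda_1\,\rho_{12}\,.
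\end{equation}
Give the successive particles of $[\alpha]$ the rapidities $u_r=\theta_\alpha,\theta_\alpha+1,\dots$, and set
\begin{equation}
\X_\omega=\sum_ru_r\omega_r+\sum_{r<r'}\rho_{rr'}\,.
\end{equation}
By the first relation in \eqref{rhorel}, $\X_\omega$ is a level-one Yangian generator plus a quadratic expression in the global generators. Its eigenvalues will be sums of
\[
E_\alpha(x)=\omega(1)\sum_{0\le j<s}(\theta_\alpha+j)+\omega(x-s)\,(\theta_\alpha+s)\,,\qquad s=\lfloor x\rfloor\,.
\]
We regard $E_\alpha$ as a quadratic polynomial on each of $\ZZ$ and $\ZZ+\hf$.

\begin{prop}\label{PX}
$\X=\X_\omega$ preserves $\cM$ and is compatible with reordering the sites. Moreover
\[
[\X,t_{\alpha,s}]=E_\alpha(s)\,t_{\alpha,s}\,,\qquad \X\,\be_x^{[L]}=E_L(x)\,\be_x^{[L]}\,,\qquad \big[[\X,\Xi[\pi]],\Xi[\pi']\big]=0\,,
\]
where brackets are supercommutators.
\end{prop}

\begin{proof}
By the first relation in \eqref{rhorel}, $u_r-u_{r'}-P_{rr'}$ maps $\X$ for the order $(\dots r',r\dots)$ to $\X$ for the order $(\dots r,r'\dots)$. For $u_{r'}=u_r+1$ this intertwiner is $-1-P_{rr'}$, so $\X$ preserves symmetric tensors. Fused R-matrices are proportional to products of these intertwiners, which gives the claim about reordering. By the second relation, multiplication by $\lambda_r$ for the first particle $r$ maps $\X+\omega(1)u_r$ to $\X$ for the order in which $r$ is last.

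Let $X$ consist of the first $s$ particles of $[L]$. Up to a factor, $t_{L,s}$ scatters $X$ to the front, multiplies by $\lambda_X$, and symmetrises $[L]$. By \eqref{Rexp} the last step is proportional to $R^{(s)}(-s)$ between $X$ and $[L]\setminus X$, which returns $X$ to its place. This proves the first identity.

For $c,c'\in\{0,\hf,1\}$, the vector $\rho_{12}\,v_c\otimes v_{c'}$ vanishes if $c\le c'$ and is a multiple of $v_{c'}\otimes v_c$ otherwise. Hence $\X\be_x^{[L]}$ is a multiple of $\be_x^{[L]}$. The terms $\rho_{rr'}$ do not contribute to its leading monomial, and the remaining terms give $E_L(x)$.

For the last identity we use
\[
\rho_{12}=\frac{\lambda_2}{\lambda_2-\lambda_1}(\omega_1-\omega_2)P+\frac{\omega(1)\lambda_1\lambda_2}{(\lambda_1-\lambda_2)^2}(P-\sigma)+\omega(\hf)\,\frac{\lambda_2\eta_1\partial_{\eta_2}-\lambda_1\eta_2\partial_{\eta_1}}{\lambda_1-\lambda_2}\,,
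\]
where $\sigma=1-(\eta_1-\eta_2)(\partial_{\eta_1}-\partial_{\eta_2})$ exchanges $\eta_1$ and $\eta_2$ only. Indeed, both sides agree on $1,\eta_1,\eta_2,\eta_1\eta_2$. Both have the commutators $(\omega_1-\omega_2)\lambda_2P$ with $\lambda_1$ and $-\lambda_2(\omega_1-\omega_2)P$ with $\lambda_2$, the left side by \eqref{rhorel}. Now $P$ commutes with $\Xi[\pi]$, and all the other factors combine into differential operators of first order. So the double bracket vanishes.
\end{proof}

\subsection{Odd generators}

Let $\Theta$ be $\X_\omega$ for $\omega(1)=0$, $\omega(\hf)=1$. It commutes with the $t_{\alpha,s}$. Define an odd operator-valued polynomial with leading coefficient $\Xi[1]$,
\begin{equation}\label{qdef}
\sq(u)=\sum_\beta\frac{Q_\theta(u)}{u-\theta_\beta}\ \prod_{\gamma\ne\beta}\frac{\ad\Theta-\theta_\gamma}{\theta_\beta-\theta_\gamma}\ \Xi[1]\,.
\end{equation}
Starting from $t_{\alpha,-1/2}=0$, define transfer matrices with half-integer labels by
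\begin{equation}\label{QQop}
\boxed{\ t_{\alpha,s+1/2}-[Z,t_{\alpha,s-1/2}]=t_{\alpha,s}\,\sq(\theta_\alpha+s)\,.\ }
\end{equation}
In the decoupling limit $t_{\alpha,s+1/2}/Q_\theta'(\theta_\alpha)$ tends to $\be_{s+1/2}^{[\alpha]}$. Whenever we take this limit, this rescaling of the odd generators is understood.

\begin{prop}\label{Palg}
The $t_{\alpha,x}$ supercommute, vanish for $x>S_\alpha$, and satisfy $[\X,t_{\alpha,x}]=E_\alpha(x)t_{\alpha,x}$. Acting on $1$ identifies the free supercommutative algebra on the $t_{\alpha,x}$, $\hf\le x\le S_\alpha$, with $\cM_+$. By \eqref{QQop}, $\ad Z$ acts on the $d$ odd generators by a matrix $\sZ$ with entries polynomial in the even ones, and
\begin{equation}\label{charpol}
\det(y-\sZ)=\prod_r(y-\lambda_r)\,.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\theta$ is generic. By the decoupling limit and (E1), the $t_{\alpha,s}$ freely generate the $\eta$-independent part of $\cM_+$ from $1$.

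\emph{Supercommutativity.} Let $\cA_0$ be the supercommutative algebra generated by the $t_{\alpha,s}$, the $\Xi[\pi]$ and the symmetric Laurent polynomials in the $\lambda_r$. Each $\eta_r$ is a combination of $\Xi[1],\dots,\Xi[\lambda^{d-1}]$ with rational coefficients. Hence any element of $\cM$, multiplied by a suitable non-zero symmetric polynomial, lies in $\cA_0\cdot1$. Let $\cA$ consist of all operators supercommuting with $\cA_0$. An element of $\cA$ is then determined by its value on $1$, and lies in $\cA_0$ after multiplication by a symmetric polynomial. So $\cA$ is supercommutative, and symmetric polynomials in the $\lambda_r$ are polynomials in the $t_{\alpha,s}$.

Clearly $\ad Z[\pi]$ preserves $\cA_0$. By Proposition~\ref{PX} and the Jacobi identity, $\ad\X$ maps $\cA_0$ into $\cA$. By the Jacobi identity again, both preserve $\cA$. Thus all $t_{\alpha,x}$ belong to $\cA$.

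\emph{Action on $1$.} The monodromy matrix element that turns an auxiliary $v_{1/2}$ into $v_0$ maps $1$ to $-\mathsf m(u)$, where
\[
\mathsf m(u)=\sum_\beta\eta_{[\beta]}\prod_{\gamma<\beta}(u-\theta_\gamma-S_\gamma)\prod_{\gamma>\beta}(u-\theta_\gamma)\,.
\]
This vector is therefore covariant under reordering of sites. Since $\mathsf m(\theta_L)$ is a multiple of $\be^{[L]}_{1/2}$, we have $\Theta\,\mathsf m(\theta_\beta)=\theta_\beta\,\mathsf m(\theta_\beta)$ for every $\beta$. The leading coefficient of $\mathsf m$ is $\Xi[1]\cdot1$, and $\Theta\cdot1=0$. Lagrange interpolation now gives $\sq(u)\cdot1=\mathsf m(u)$.

Put $a(u)=\prod_{\beta<L}(u-\theta_\beta-S_\beta)$ and $a_0(u)=\prod_{\beta<L}(u-\theta_\beta)$. Then $t_{L,s}\cdot1=C_s\be_s^{[L]}$, with $C_s=\prod_{j<s}a(\theta_L+j)/a_0(\theta_L+j+1)$. Split the last site into two sites, $X$ of size $s$ and $[L]\setminus X$, with inhomogeneities $\theta_L$ and $\theta_L+s$. This multiplies $\mathsf m(u)$ by $u-\theta_L-s$. Move $X$ to the front by covariance, divide by this factor, and put $u=\theta_L+s$. The result is
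\[
\cR_{X,1}\cdots\cR_{X,L-1}\,\mathsf m(\theta_L+s)=C_s\big(a_0(\theta_L+s)\,\eta_X+a(\theta_L+s)\,\eta_{[L]\setminus X}\big)\,.
\]
Multiplying by $(-1)^s\lambda_X$ and summing over $X$ gives
\[
t_{L,s}\,\mathsf m(\theta_L+s)=C_s\,a(\theta_L+s)\,\be^{[L]}_{s+1/2}-C_{s-1}\,a(\theta_L+s-1)\,Z\be^{[L]}_{s-1/2}\,.
\]
By induction, $t_{L,s+1/2}\cdot1=C_s\,a(\theta_L+s)\,\be^{[L]}_{s+1/2}$. Since elements of $\cA$ are determined by their values on $1$, the vanishing for $x>S_\alpha$ and the commutators with $\X$ follow.

\emph{Freeness.} For generic $\theta$ it follows from the decoupling limit and (E1). The operators $\Xi[\lambda^j]=(\ad Z)^j\,\Xi[1]$, $j<d$, are combinations of the odd generators with coefficients polynomial in the even ones. They are independent, because their product is a Vandermonde determinant times $\eta_1\cdots\eta_d$. On them $\ad Z$ acts by the companion matrix of $\prod(y-\lambda_r)$, which proves \eqref{charpol}.

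All the identities obtained so far extend by continuity to $\theta_\alpha-\theta_\beta\notin\ZZ$. Freeness extends too. The polynomial ring in the $d$ even generators acts faithfully on $1$, since by \eqref{charpol} its image has transcendence degree $d$. A non-zero ideal of the free algebra contains a non-zero even polynomial times the product of all odd generators. Such an element does not annihilate $1$, because $\Xi[1]\cdots\Xi[\lambda^{d-1}]$ is a multiple of that product. So the map to $\cM_+$ is injective, and by (E1) the graded dimensions agree.
\end{proof}

The matrix $\sZ$ is a fused form of the Ruijsenaars--Schneider Lax matrix known from quantum-classical duality \cite{TZZ}. The proposition says that states with $k$ fermions form the $k$-th exterior power of the one-fermion states over the bosonic Bethe algebra. This was suggested by the corresponding property of hook components of the Procesi bundle \cite{Hai}.

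\section{Separation of variables}

For a collection $\bx=(x_{\alpha j})$ of admissible sequences, one for each site, define
\begin{equation}\label{basis}
\boxed{\ \langle\bx|=\prod_{\alpha=1}^L\prod_{j=1}^Nt_{\alpha,x_{\alpha j}}\cdot1\,.\ }
\end{equation}
The twist eigenvalues could enter only through the projection $\cM\to\cH^*$, when some particle is in a state $v_c$ with $c>c_*$. We first show that this never happens.

\subsection{Independence of the twist}

Let $\cM_{\le c}$ be spanned by the vectors in which every particle is in a state $v_{c'}$ with $c'\le c$. Call an operator \emph{non-raising} if it preserves every $\cM_{\le c}$. Permutations, $\lambda_r^{-1}$, $\Theta$, $Z[\lambda^{-1}]$ and $\Xi[\lambda^{-1}]$ are non-raising.

\begin{prop}\label{Pdeg}
$\langle\bx|$ lies in $\cM_+\cap\cM_{\le c_*}$.
\end{prop}

\begin{proof}
We claim that $h_\alpha^{-1}t_{\alpha,x}$ is non-raising. For integer $x$, take $\alpha=L$ in \eqref{tdef}. The product then contains only permutations and the factors $\lambda_{[L]\setminus X}^{-1}$.

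For half-integer $x$, put $\tilde\sq(u)=[Z[\lambda^{-1}],\sq(u)]$. On operators linear in the odd generators, $\ad Z[\lambda^{-1}]$ inverts $\ad Z$, as one sees by acting on $1$. So \eqref{QQop} becomes
\begin{equation}\label{down}
t_{\alpha,s-1/2}=[Z[\lambda^{-1}],t_{\alpha,s+1/2}]-t_{\alpha,s}\,\tilde\sq(\theta_\alpha+s)\,.
\end{equation}
At $s=S_\alpha$ this reads $\tilde\sq(\theta_\alpha+S_\alpha)=-h_\alpha^{-1}t_{\alpha,S_\alpha-1/2}$. These $L$ operators have the distinct $\ad\Theta$-eigenvalues $\theta_\alpha+S_\alpha-1$. By interpolation, the leading coefficient $\Xi[\lambda^{-1}]$ of $\tilde\sq$ is a combination of them with non-zero coefficients. Hence each is a polynomial in $\ad\Theta$ applied to $\Xi[\lambda^{-1}]$. So $\tilde\sq(u)$ is non-raising, and the claim follows from \eqref{down} by downward induction.

By \eqref{tele}, a layer $\prod_\alpha t_{\alpha,x_\alpha}$ therefore maps $\cM_{\le c}$ into $\cM_{\le c+1}$. The vector \eqref{basis} consists of $N$ layers, which settles the case $m=N+1$. For $m=N$, apply the layer $j=N$ first. It has $x_{\alpha N}\le\hf$, so by \eqref{qdef} it is built from $\Theta$ and $\Xi[1]$, which preserve $\cM_{\le1/2}$. The other layers lead to $\cM_{\le N-1/2}$.
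\end{proof}

\subsection{The $\langle\bx|$-basis}\label{sec:basis}

The space $\cM_+\cap\cM_{\le c_*}$ is $\cH^*$ written in the companion frame. The covectors \eqref{basis} are linearly independent by Proposition~\ref{Palg}, and by \eqref{labels} their number is $\dim\cH$. They thus form a twist-independent basis. It diagonalises every $\X_\omega$, with eigenvalue $\sum_{\alpha,j}E_\alpha(x_{\alpha j})$.

For $\gl(m|m')$ with any other ranks, define $U$ as in \eqref{U} and take $N\ge\max(m-1,m')$. Keep the labels whose $n_c$ vanish unless $v_c$ is one of $v_0,\dots,v_{m-1}$, $v_{1/2},\dots,v_{m'-1/2}$. The images of these covectors in $\cH^*$ may depend on the twist, but for generic $\theta$ they form a basis for every twist. Indeed, the projection replaces each missing $v_c$ by lower ones. The transition matrix to monomials is therefore block triangular in the total degree, with twist-independent diagonal blocks. These become triangular and invertible in the decoupling limit. The next subsection applies to such chains without change.

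\subsection{Wave functions}

Let $\Psi$ be a joint eigenvector of the transfer matrices. By \eqref{charpol} it has definite total occupation numbers. Let $k_i$ be that of $\psi_i$, and let $k=\sum_ik_i$. Denote the eigenvalue of $t_{\alpha,s}$ by $Q_\alpha(s)$, and put
\[
f_\alpha(y)=\sum_sQ_\alpha(s)\,y^s\,,\qquad D_\alpha=\theta_\alpha+y\partial_y\,.
\]
The fermionic Baxter polynomial $q_i(u)$ is monic of degree $L-k_i$ and obeys
\begin{equation}\label{qcond}
\big(q_i(D_\alpha)f_\alpha\big)(1/w_i)=0\,,\qquad\alpha=1,\dots,L\,.
\end{equation}
Let $\xi_i(u)$ be a polynomial of degree less than $k_i$ with independent Grassmann coefficients. The \emph{super Baxter function} is
\begin{equation}\label{F}
F_\alpha(y,\zeta)=f_\alpha(y)+\zeta\sum_i\xi_i(D_\alpha)\,\frac{q_i(D_\alpha)f_\alpha(y)}{1-w_iy}
=\sum_s\bQ_\alpha(s)\,y^s+\zeta\sum_s\bQ_\alpha(s+\hf)\,y^s\,.
\end{equation}
In components, $\bQ_\alpha(s)=Q_\alpha(s)$ and $\bQ_\alpha(s+\hf)=\sum_i\xi_i(\theta_\alpha+s)\,Q_{\alpha|i}(s+\hf)$, where
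\begin{equation}\label{QQ}
Q_{\alpha|i}(s+\hf)-w_i\,Q_{\alpha|i}(s-\hf)=Q_\alpha(s)\,q_i(\theta_\alpha+s)\,.
\end{equation}
This is the fermionic QQ-relation \cite{Tsu,KLV} on the lattice $\theta_\alpha+\hf\ZZ$. In section 5 we shall see that $Q_\alpha$ solves the Baxter equation, and that $q_i$ is the usual fermionic Q-function.

\begin{thm}\label{T1}
Let $p=0$ and $\theta_\alpha-\theta_\beta\notin\ZZ$. The covectors \eqref{basis} form a twist-independent basis which diagonalises the $\X_\omega$. For every joint eigenvector $\Psi$ and every $i$ with $k_i\ge1$, the polynomial $q_i$ exists and is unique, and
\begin{equation}\label{wave}
\boxed{\ \langle\bx|\Psi\rangle\propto\int d^k\xi\ \prod_{\alpha=1}^L\prod_{j=1}^N\bQ_\alpha(x_{\alpha j})\,.\ }
\end{equation}
\end{thm}

\begin{proof}
Only the last sentence remains to be proved. Regard $\Psi$ as a functional on $\cM$. On a monomial in the $t_{\alpha,x}$, each even generator is replaced by its eigenvalue. What remains is a non-zero alternating $k$-form $\Upsilon$ on the $d$-dimensional span $V$ of the odd generators. With these eigenvalues substituted, $\sZ$ is an operator on $V$. By \eqref{charpol} its generalised eigenspace $V_i$ for $w_i$ has dimension $k_i$.

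We have $\Psi\circ Z[\pi]=\sum_ik_i\pi(w_i)\,\Psi$, and $\ad Z[\pi]$ acts on $V$ as $\pi(\sZ)$. Choose $\pi$ with all $\pi(w_i)=1$ such that $\pi(\sZ)$ is the spectral projector on $\bigoplus V_i$. Then $\Upsilon$ has eigenvalue $k$ under this projector, acting as a derivation. Since $\bigoplus V_i$ has dimension $k$, the form $\Upsilon$ spans $\bigwedge^k\bigoplus V_i^*$. It remains to find $V_i^*$.

Encode $\varphi\in V^*$ by the polynomials $\varphi_\alpha(y)=\sum_s\varphi(t_{\alpha,s+1/2})y^s$, and put $q_\varphi(u)=\varphi(\sq(u))$. This is the polynomial of degree less than $L$ with $q_\varphi(\theta_\alpha)=\varphi_\alpha(0)$. Equation \eqref{QQop} becomes
\begin{equation}\label{Zstar}
\varphi_\alpha-y\,(\sZ^*\varphi)_\alpha=q_\varphi(D_\alpha)f_\alpha\,.
\end{equation}
Let $D$ act on $V^*$ by $(D\varphi)_\alpha=D_\alpha\varphi_\alpha$. If $\deg q_\varphi<L-1$, then $q_{D\varphi}=u\,q_\varphi$, and applying $D_\alpha$ to \eqref{Zstar} gives
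\begin{equation}\label{ZD}
\sZ^*D\varphi=(D+1)\,\sZ^*\varphi\,.
\end{equation}

Put $\mathsf N=\sZ^*-w_i$ and $V'=\{\varphi\in V_i^*:\deg q_\varphi<L-1\}$. The image of $\Xi[\prod_{i'}(\lambda-w_{i'})]$ projects to zero in $\cH^*$, so $\Psi$ vanishes on it. Hence the $V_i$-component of $\Xi[1]$ is annihilated by $\sZ-w_i$. Since $\Xi[1]$ is the leading coefficient of $\sq$, this says that $\mathsf NV_i^*\subset V'$. We may therefore iterate \eqref{ZD}:
\[
\mathsf N^rD\varphi=D\mathsf N^r\varphi+r\,\sZ^*\mathsf N^{r-1}\varphi\,,\qquad\varphi\in V'\,.
\]
Define the height of $\varphi$ as the least $r$ with $\mathsf N^r\varphi=0$. As $w_i\ne0$, the operator $D$ maps $V'$ into $V_i^*$ and raises the height of every non-zero vector by exactly one.

The kernel of $\varphi\mapsto q_\varphi$ on $V_i^*$ is $D$-stable, and heights are bounded, so this kernel is zero. The image is a $k_i$-dimensional space of polynomials of degree less than $L$. It is closed under multiplication by $u$ whenever the degree allows. So it consists of the multiples of one monic polynomial $q_i$ of degree $L-k_i$.

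Let $\varphi$ be the preimage of $q_i$. The height of $D^{k_i-1}\varphi$ is at most $k_i$, so $\varphi$ is an eigenvector and $V_i^*$ is a single Jordan block. By \eqref{Zstar}, $\varphi_\alpha=q_i(D_\alpha)f_\alpha/(1-w_iy)$, which proves \eqref{qcond}. Any other solution of \eqref{qcond} of degree less than $L$ gives an eigenvector in the same way, so $q_i$ is unique. Finally, the $D^j\varphi$ with $j<k_i$ form a basis of $V_i^*$. The wedge product of these bases is the Berezin integral in \eqref{wave}.
\end{proof}

Explicitly, \eqref{wave} is the product of $Q_\alpha(x)$ over the integer labels, times one $k\times k$ Slater determinant. Its rows are the half-integer labels $x_{\alpha j}=s+\hf$, and its entries are $(\theta_\alpha+s)^e\,Q_{\alpha|i}(s+\hf)$ with $0\le e<k_i$. For $\gl(1|1)$ it reduces to a Vandermonde determinant times $\prod q_1(\theta_\alpha)$ over the occupied sites. For $k=0$ it is the wave function of \cite{RV1} for symmetric powers.

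\section{Non-compact chains}

We now let $p\ge1$. There is no space of superpolynomials to work in, and we proceed by continuation in the occupation numbers.

\subsection{The case of one site}

First we describe the companion frame. Let $\bn=(n_c)$ be the occupation numbers of an admissible sequence. Expand $\Psi\in\mathcal F_S$ in all coordinates other than $\phi_0,\phi_1,\dots,\phi_{p-1}$, and take the coefficient of $\prod\phi_c^{n_c}$. Multiply it by $\prod_{j<p}\phi_j^{-n_j-1}d\phi_j$ and integrate over the torus $|B_1|=\dots=|B_p|=1$. This defines a functional $\langle\bn|$, which vanishes on the discarded monomials.

The $\phi_c$ and $\partial/\partial\phi_c$ act on these functionals by the usual Fock formulae, which do not involve the twist. Summed over $S$, both this Fock space and $\mathcal F_S$ are irreducible modules of the oscillator algebra. Their pairing is non-zero, hence non-degenerate. So the span $\mathcal F_S^\vee$ of the $\langle\bn|$ is the space of covectors in the companion frame. It is graded by $\sum cn_c$, with finite-dimensional pieces.

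For $F=F^{(0)}(y)+\zeta F^{(1/2)}(y)$ and $x\in\hf\ZZ$ with $s=\lfloor x\rfloor$, define
\[
\ell_x^0(F)=\Res_{y=0}\,y^{-s-1}F^{(x-s)}\,,\qquad \ell_x^a(F)=-\Res_{y=1/z_a}y^{-s-1}F^{(x-s)}\,,\quad a=1,\dots,p\,.
\]
We apply these functionals to the successive variables of the symmetric function $\Psi(\phi(y,\zeta))$. They then behave as supercommuting symbols, odd for half-integer $x$. The function has degree at most $S$ in each pair $(y_j,\zeta_j)$. So for $x>S$ there is no residue at infinity, and
\begin{equation}\label{sumres}
\ell_x^0=\ell_x^1+\dots+\ell_x^p\,.
\end{equation}
With a column-ordered determinant, put
\begin{equation}\label{ell}
\ell_\bx=\det_{1\le a,j\le p}\big(\ell^a_{x_j}\big)\ \prod_{j>p}\ell^0_{x_j}\,.
\end{equation}
For $p=0$ this is the pairing with $\prod_j\be_{x_j}$.

\begin{prop}\label{Pone}
The $\ell_\bx$ with $\bx$ admissible form a twist-independent basis of $\mathcal F_S^\vee$.
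\end{prop}

\begin{proof}
If $m=N$, we temporarily allow $y_N\ne0$, evaluating $\Psi$ through the quotient \eqref{U}. By homogeneity we may set $\phi_0=1$ in the integral for $\langle\bn|$. The change of variables $\phi_c=\be_c(y,\zeta)$ has Berezinian $\pm1$, because $\partial\phi_j/\partial y_l=-\partial\phi_{j-1/2}/\partial\zeta_l$. Therefore
\[
\langle\bn|\Psi\rangle\propto\oint d^Ny\,d^N\zeta\ \mathcal K\,\Psi(\phi(y,\zeta))\,,\qquad
\mathcal K=\prod_{j=1}^N\be_j^{-n_j-1}\,\be_{j-1/2}^{1-n_{j-1/2}}\,.
\]
Here $y_j$ circles $1/z_j$ for $j<p$, and the other variables circle $0$ with $1\gg|y_p|\gg\dots\gg|y_N|$.

Only the $\be_j$ with $j\ge p$ occur with negative powers. Expand each around its leading term $\pm y_1\cdots y_j$. The expansion is twist-independent and symmetric in the first $p$ pairs of variables. Only finitely many terms contribute, since $\Psi$ is regular at $y_j=0$.

A monomial of $\mathcal K$ produces labels $x_j$ with $\sum x_j=\sum cn_c$. Its degree in $(y_1,\zeta_1)$ is $-\lceil x_1\rceil$, and this is at most $n_0-S<-S$. By symmetry $x_1,\dots,x_p>S$. If $m=N$ then $n_N=0$, so the power of $y_N$ is at least $-1$ and $x_N\le\hf$. The Berezin measure makes the integral antisymmetric in the first $p$ contours. Using \eqref{sumres}, we conclude that $\langle\bn|$ is a twist-independent combination of functionals \eqref{ell} with $x_1,\dots,x_p>S$ and $x_{p+1},\dots,x_N\ge0$.

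Sort the first group increasingly and the second decreasingly. Terms with a repeated integer in the first group, or a repeated half-integer in the second, vanish. The only admissibility condition that can still fail is $n_p\ge0$. In that case $x_{p+1}>x_p$, or they are the same half-integer.

By \eqref{sumres}, the determinant with rows $\ell^1,\dots,\ell^p,\ell^0$ and columns $x_1,\dots,x_{p+1}$ vanishes. Expand it along the last row. This expresses a positive multiple of $\ell_\bx$ through terms with a larger value of $x_1+\dots+x_p$, and it does not increase the smallest label of the second group. The process terminates. So the admissible $\ell_\bx$ of a given degree span the $\langle\bn|$ of that degree. The two sets have the same size, and the $\langle\bn|$ are independent, so the transition matrix is invertible.
\end{proof}

From now on $\ell_\bx$ also denotes the tensor product of these functionals over the sites.

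\subsection{Continuation in the occupation numbers}

For compact chains, define a twist-independent operator $\cJ$ on $\cH$ by $\ell_\bx(\cJ\Psi)=\langle\bx|\Psi\rangle$. Theorem~\ref{T1} then reads
\begin{equation}\label{JW}
\cJ\Psi\propto W\equiv\int d^k\xi\ \prod_{\alpha=1}^L\prod_{j=1}^NF_\alpha(y_{\alpha j},\zeta_{\alpha j})\,.
\end{equation}
In this subsection we work over $\mathbb K'=\CC(\vartheta)((\epsilon))$, to which the algebraic arguments above apply. Both $t_{\alpha,s+1/2}$ and the odd part of $F_\alpha$ are divided by $Q_\theta'(\theta_\alpha)$, so that $\cJ=1+O(\epsilon)$.

\begin{prop}\label{Pform}
$\cJ$ is a twist-independent element of $\cD^{\otimes L}[[\epsilon]]$. Every Laurent monomial $B^\nu\psi^\kappa$ of the chain deforms to a joint eigenvector $\Psi_\nu$. For it, \eqref{qcond} has a unique monic solution of degree $L-k_i$, and \eqref{JW} holds.
\end{prop}

\begin{proof}
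Fix $\kappa$. Call a power series in $\epsilon$ \emph{polynomial} if each coefficient is a polynomial in $\nu$ with values in a fixed vector space. A linear condition on such a series holds for all integer $\nu$ once it holds for $\nu\ge0$.

\emph{Eigenvectors.} By \eqref{Rexp}, $t_{\alpha,s}\in\cD^{\otimes L}[[\epsilon]]$. At $\epsilon=0$ the coefficients of $\log\sum_st_{\alpha,s}y^s$ span the number operators of the site $\alpha$, since the twist eigenvalues are distinct and non-zero. Take a linear combination of them in which the number operators have rationally independent coefficients. Perturbation theory for this operator is non-degenerate, and its denominators do not depend on $\nu$. It gives joint eigenvectors $\Psi_\nu$ equal to $B^\nu$ times a polynomial series with values in Laurent polynomials.

\emph{Eigenvalues.} For $h\in GL(U)$, the sum $\sum_s\str_{\Sym^s}h\,\cR_\alpha(0)$ is the action of $1-h$ on the site $\alpha$. By \eqref{Rexp}, at each order in $\epsilon$ the other sites insert finitely many generators into this supertrace. As in \cite{KV}, such insertions are derivatives with respect to $h$ at $h=yG$. Hence $f_\alpha$ is $\prod_a(1-yz_a)^{\nu_{\alpha a}}$ times a polynomial series with values in rational functions of $y$. The only finite poles of these functions are $1/z_a$ and $1/w_i$. At $\epsilon=0$,
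\begin{equation}\label{f0}
f_\alpha=\prod_a(1-yz_a)^{\nu_{\alpha a}}\prod_i(1-yw_i)^{\kappa_{\alpha i}}\,.
\end{equation}
For $\nu\ge0$, $f_\alpha$ is a polynomial of degree at most $S_\alpha$. So for all $\nu$ it is regular at $1/w_i$ and is $O(y^{S_\alpha})$ at infinity.

\emph{The product $W$.} Take the $L-k_i$ equations \eqref{qcond} with $\kappa_{\alpha i}=0$, and divide each by $\prod_a(1-z_a/w_i)^{\nu_{\alpha a}}$. They form a linear system for the coefficients of $\epsilon^{L-k_i}q_i(v/\epsilon)$. At $\epsilon=0$ its matrix is a Vandermonde matrix, up to non-zero factors independent of $\nu$. The solution is thus a polynomial series, with leading term $\prod_{\kappa_{\alpha i}=0}(v-\vartheta_\alpha)$. The other $k_i$ equations hold for $\nu\ge0$ by Theorem~\ref{T1}, hence always.

Rescale $\xi_i(u)$ to $\epsilon^{1-k_i}\xi_i(\epsilon u)$. Then $F_\alpha$ is also $\prod_a(1-yz_a)^{\nu_{\alpha a}}$ times a polynomial series, with finite poles only at the $1/z_a$ and degree at most $S_\alpha$ in $(y,\zeta)$. Since $\prod_j(1-y_jz_a)=B_a$, fact (E2) shows that $W=W_\nu$ is $B^\nu$ times a polynomial series with values in Laurent polynomials. At $\epsilon=0$ the odd variables $\xi_i(\vartheta_\alpha)$ with $\kappa_{\alpha i}=1$ are independent, and the one-site formula of section 2.1 gives $W_\nu\propto B^\nu\psi^\kappa$.

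\emph{Normalisation.} For $\nu\ge0$ we have $\cJ\Psi_\nu=c_\nu W_\nu$. Let $\bx_0$ have the labels $k^\alpha-\hf,\dots,\frac32,\hf,0,\dots,0$ at the site $\alpha$, where $k^\alpha=\sum_i\kappa_{\alpha i}$. Then $c_\nu=\langle\bx_0|\Psi_\nu\rangle/\ell_{\bx_0}(W_\nu)$.

The denominator is a polynomial series. Its leading term is a non-zero constant times Vandermonde determinants in the $w_i$, and is independent of $\nu$. For the numerator, note that on symmetric tensors $\sum_{r\in[\alpha]}u_r\omega_r$ may be replaced by $(\theta_\alpha+\frac{S_\alpha-1}2)\sum_{r\in[\alpha]}\omega_r$. So $\epsilon\Theta$, $Z$, $\Xi[1]$ and $t_{\alpha,s}$ are power series in $\epsilon$ whose coefficients are differential operators independent of the $S_\beta$. By \eqref{qdef} and \eqref{QQop}, the same holds for all $t_{\alpha,x}$. At each order, $\langle\bx_0|$ is therefore a fixed differential operator followed by evaluation at $\phi=1$, where all $B_a=1$. Hence $c_\nu$ is a polynomial series.

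\emph{Conclusion.} The maps $B^\nu\psi^\kappa\mapsto\Psi_\nu$ and $B^\nu\psi^\kappa\mapsto c_\nu W_\nu$ are power series of differential operators with Laurent coefficients, and the first is invertible. Their ratio is such a series too, and it equals $\cJ$ on polynomials. A differential operator that preserves polynomials has polynomial coefficients and is determined by its action on them. This proves the proposition.
\end{proof}

\subsection{Wave functions}

The identity \eqref{JW} descends from Laurent polynomials to their subquotient $\cH$. The weight spaces of $\cH$ are finite-dimensional, and the $\Psi_\nu$ give an eigenbasis of each with simple spectrum. It remains to pass from formal series to actual values of $\theta$. Put $\bQ_\alpha(x)=\ell_x^0(F_\alpha)$, as before, and $\bQ^a_\alpha(x)=\ell_x^a(F_\alpha)$.

\begin{thm}\label{T2}
Let $1\le p<m$. There is a twist-independent basis $\langle\bx|$ of $\bigotimes_\alpha\mathcal F^\vee_{S_\alpha}$, rational in $\theta$ and labelled by admissible sequences, which diagonalises the $\X_\omega$ and has the following property. For each twist and generic $\theta$, the transfer matrices are diagonalisable with simple spectrum. For each eigenvector, $f_\alpha$ is rational with finite poles only at $1/z_1,\dots,1/z_p$, the polynomials $q_i$ exist and are unique, and
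\begin{equation}\label{wavenc}
\boxed{\ \langle\bx|\Psi\rangle\propto\int d^k\xi\ \prod_{\alpha=1}^L\Big(\det_{1\le a,j\le p}\bQ^a_\alpha(x_{\alpha j})\ \prod_{j>p}\bQ_\alpha(x_{\alpha j})\Big)\,.\ }
\end{equation}
Equivalently, \eqref{JW} holds in $\cH$, with $\cJ$ defined by $\ell_\bx\circ\cJ=\langle\bx|$.
\end{thm}

\begin{proof}
Consider a matrix element of $\sum_sy^st_{\alpha,s}$ between two fixed monomials. It is a sum over the occupation numbers of the auxiliary space. The factor $\cR_\alpha(0)$ takes all outgoing auxiliary quanta from the site $\alpha$. So the auxiliary occupation numbers of the flavours $a>p$ are bounded, as are the fermionic ones. A flavour $a\le p$ of a site can absorb only finitely many quanta. Hence $K_+^r$ vanishes in \eqref{Rexp} for large $r$, and the summand is a polynomial in the remaining occupation numbers $s_1,\dots,s_p$ times $\prod_a(yz_a)^{s_a}$. The sum is therefore rational, with the stated poles.

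Let $\mathbb K=\CC(\theta)\subset\mathbb K'$. On each weight space the $t_{\alpha,s}$ generate a semisimple commutative algebra over $\mathbb K$. The coefficients of $q_i$ are eigenvalues of elements of this algebra, being the unique solution of a linear system over it. So the right-hand side of \eqref{wavenc} is the eigenvalue of an operator $\mathbb W_\bx$ that is rational in $\theta$. For each eigenvalue some $\mathbb W_\bx$ is non-zero, as the decoupling limit shows. Thus \eqref{wavenc} is equivalent to
\begin{equation}\label{lin}
\langle\bx|\,\mathbb W_{\bx'}=\langle\bx'|\,\mathbb W_\bx\qquad\text{for all }\bx,\bx'\,.
\end{equation}

By Propositions~\ref{Pone} and \ref{Pform}, the covectors $\ell_\bx\circ\cJ$ solve \eqref{lin} over $\mathbb K'$ for every twist, once the rescaling by $Q'_\theta(\theta_\alpha)$ is undone. They are twist-independent and form a basis of each graded piece. They also diagonalise $\X_\omega$. Indeed, on polynomials $\cJ$ intertwines $\X_\omega$ with $\sum_{\alpha,j}E_\alpha(y_{\alpha j}\partial_{y_{\alpha j}}+\hf\zeta_{\alpha j}\partial_{\zeta_{\alpha j}})$, so this is an identity of differential operators.

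Equations \eqref{lin} and the eigenvalue equations are linear over $\mathbb K$. They remain true when a $\mathbb K$-linear map $\mathbb K'\to\mathbb K$ is applied to all the components of these covectors. The components span a space of countable dimension. The determinant of each graded piece is a non-zero polynomial in the values of the map on a basis of that space. Since $\CC$ is uncountable, these values can be chosen so that no determinant vanishes. We obtain a twist-independent basis rational in $\theta$, which can be specialised to generic values. Finally, $W$ is a Laurent polynomial by (E2), so it defines an element of $\cH$.
\end{proof}

\section{Scalar products}

In this section $p$ is arbitrary and $\theta$ is generic. For any $p$ the transfer matrices then have simple spectrum, and Proposition~\ref{Pform} provides $q_i$ also when $k_i=0$.

\subsection{The Baxter operator}

Let $\mathcal P_\beta$ be the generalised permutation between the auxiliary space $\Lambda^aU$ and the site $\beta$. Let $T_a(v)$ be the eigenvalue on $\Psi$ of $\str_{\Lambda^aU}G\prod_\beta(v-\theta_\beta-\mathcal P_\beta)$. Double exchanges between an antisymmetric and a symmetric tensor vanish. So for $a\ge1$ the usual antisymmetric transfer matrix has the eigenvalue
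\[
\T_{a,1}(u)=Q_\theta(u)\cdots Q_\theta(u-a+2)\,T_a(u-a+1)\,.
\]
We use the standard fusion identity, which is the MacMahon theorem for the super Yangian \cite{MR}:
\[
\sum_{a=0}^s(-1)^a\,\T_{a,1}(u+s-1)\,\T_{1,s-a}(u)=0\,,\qquad s\ge1\,.
\]
At $u=\theta_\alpha$ it becomes the Baxter equation $\sum_a(-1)^aT_a(\theta_\alpha+s-a)\,Q_\alpha(s-a)=0$. Passing to generating functions, as in bispectral duality \cite{MTV}, and writing $D=y\partial_y$, we get
\begin{equation}\label{Baxter}
\cO\,\big(y^{\theta_\alpha}f_\alpha\big)=0\,,\qquad \cO=y^{N-m}\sum_{a\ge0}(-y)^a\,T_a(D)\,.
\end{equation}
The operator $\cO$ has order $L$ and leading coefficient
\[
\chi(y)=y^{N-m}\prod_a(1-yz_a)\Big/\prod_i(1-yw_i)\,.
\]
The coefficients of $y^{m-N}\cO$ are combinations of derivatives of $\operatorname{Ber}(1-yh)$ at $h=G$. They are therefore rational, with finite poles only at the $1/w_i$.

\begin{prop}\label{PO}
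There are polynomials $\bar q_i$ of degree $k_i$, with leading coefficients depending only on the twist, such that
\begin{equation}\label{Ofact}
\cO=\frac{m-N}{y}\,Q_\theta(D)+\chi(\infty)\prod_\alpha(D-\theta_\alpha-S_\alpha)+\sum_i\bar q_i(D)\,\frac1{1-w_iy}\,q_i(D)\,.
\end{equation}
\end{prop}

\begin{proof}
Work near $y=1/w_i$. Consider the operators of order less than $L$ that map all the $y^{\theta_\alpha}f_\alpha$ to regular functions, modulo operators with regular coefficients. The dimension of this space is the order of vanishing of the Wronskian of these functions. In the decoupling limit the Wronskian is proportional to $\prod_\alpha y^{\theta_\alpha}f_\alpha$, so by \eqref{f0} the dimension is at most $k_i$.

By \eqref{qcond}, the operators $\Omega_j=D^j(1-w_iy)^{-1}q_i(D)$ with $j<k_i$ lie in this space. Their poles have distinct orders, so they form a basis. Subtract from $\cO$ the multiple of $\Omega_{k_i}$ that cancels the pole of $\chi$. Modulo regular operators, the remainder lies in the same space. This gives the polar part at $1/w_i$.

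What is left is fixed by $y=0$, where $T_0=Q_\theta$, and by $y=\infty$, where the solutions behave as $y^{\theta_\alpha+S_\alpha}$.
\end{proof}

Expanding \eqref{Ofact} in $y$ gives $(-1)^aT_a(v)=\sum_iw_i^{a'}\bar q_i(v+a')\,q_i(v)$ for $a'=a+N-m\ge1$. This is the Wronskian formula of \cite{Tsu,KLV}. It identifies $q_i$ and $\bar q_i$ as the fermionic Baxter polynomials and their duals.

\subsection{The measure}

Let $\mathrm{Wr}$ be the Wronskian of the $y^{\theta_\beta}f_\beta$ with respect to $D$, and let $\mathrm{Wr}_\alpha$ be the one with $\beta=\alpha$ omitted. The functions
\[
y^{-\theta_\alpha}\bar f_\alpha=\frac{\mathrm{Wr}_\alpha}{\chi\,\mathrm{Wr}}
\]
solve the adjoint of \eqref{Baxter} with respect to $dy/y$, and $\bar f_\alpha$ is rational. Put $\bar D_\alpha=\theta_\alpha-y\partial_y$. Let $\bar\xi_i(u)$ be a Grassmann polynomial of degree less than $L-k_i$. The dual super Baxter function is
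\[
\bar F_\alpha=\bar f_\alpha+\zeta\sum_i\bar\xi_i(\bar D_\alpha)\,\frac{\bar q_i(\bar D_\alpha)\bar f_\alpha}{1-w_iy}\,.
\]
Let $\gamma_j$ be a small circle around $1/z_j$ for $j<m$. If $m=N$, let $\gamma_N$ be a small circle around $0$.

\begin{thm}\label{T3}
For generic $\theta$, the left eigenvector with the same eigenvalues as $\Psi$ is
\begin{equation}\label{measure}
\boxed{\ \langle\Psi|\Phi\rangle\propto\int d\bar\xi\ \prod_{\alpha=1}^L\prod_{j=1}^N\Big(\oint_{\gamma_j}\frac{dy_{\alpha j}}{y_{\alpha j}}\int d\zeta_{\alpha j}\ \bar F_\alpha(y_{\alpha j},\zeta_{\alpha j})\Big)\ (\cJ\Phi)(y,\zeta)\,.\ }
\end{equation}
If $\cJ\Phi=\int d^k\xi\prod_{\alpha,j}\big(g_\alpha+\zeta\sum_{l=1}^k\xi_l\,g_{\alpha l}\big)(y_{\alpha j},\zeta_{\alpha j})$, then \eqref{measure} is the $NL\times NL$ determinant
\begin{equation}\label{det}
\det\left[\ \oint_{\gamma_j}\frac{dy}y\,\bar f_\alpha\,g_{\alpha l}\ \ \middle|\ \ \oint_{\gamma_j}\frac{dy}y\,\bar f_\alpha\,\bar q_i(D_\alpha)\frac1{1-w_iy}D_\alpha^e\,g_\alpha\ \right].
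\end{equation}
Its rows are labelled by $(\alpha,j)$, and its columns by $l$ and by $(i,e)$ with $0\le e<L-k_i$.
\end{thm}

\begin{proof}
We first check that \eqref{measure} vanishes on the discarded monomials. Near $1/z_a$ the operator $\cO$ has regular coefficients, and $\chi$ has a simple zero. Its exponents are thus $0,\dots,L-2$ and some $\mu$, while those of the adjoint are $0,\dots,L-2$ and $L-2-\mu$. For $a\le p$ the function $f_\alpha$ has a pole at $1/z_a$, by \eqref{f0}. So $\mu\le-1$, and $\bar F_\alpha$ is regular there. If $\cJ\Phi$ has no pole in $B_a$ at the site $\alpha$, the integral over $\gamma_a$ therefore vanishes.

For factorised $\cJ\Phi$, each integral over a pair $(y,\zeta)$ is linear in $\xi$ and $\bar\xi$. The Berezin integral of the product of these $NL$ linear forms is \eqref{det}, after an integration by parts.

The eigenvectors form a basis of $\cH$. It therefore suffices to evaluate \eqref{measure} on an eigenvector $\Psi'$, using \eqref{JW}. The result is zero unless $k'=k$. If $k'=k$, we use the orthogonality argument of \cite{CGL}. A linear relation among the columns of \eqref{det} is a collection of ordinary polynomials $r_i,\bar r_i$, with $\deg r_i<k_i'$ and $\deg\bar r_i<L-k_i$, such that for all $\alpha,j$
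\[
\oint_{\gamma_j}\frac{dy}y\ \bar f_\alpha\sum_i\Big(r_i(D_\alpha)\frac1{1-w_iy}q_i'(D_\alpha)+\bar q_i(D_\alpha)\frac1{1-w_iy}\bar r_i(D_\alpha)\Big)f'_\alpha=0\,.
\]
If $k_i'>k_i$ for some $i$, take $r_i=\bar q_i$, $\bar r_i=-q_i'$, and the other polynomials zero. Otherwise $k'_i=k_i$ for all $i$, and we take $r_i=\bar q_i-\bar q_i'$ and $\bar r_i=q_i-q_i'$. By \eqref{Ofact} the sum is then $\cO-\cO'$. The integral vanishes by \eqref{Baxter} for $f'_\alpha$ and by the adjoint equation for $\bar f_\alpha$. This relation is non-trivial unless $\cO=\cO'$. In that case $f_\alpha=f'_\alpha$ for all $\alpha$, and $\Psi'\propto\Psi$.

It remains to show that \eqref{det} is non-zero for $\Psi'=\Psi$, which we do in the decoupling limit. There $\bar f_\alpha\propto1/(\chi f_\alpha)$, and $D_\alpha$ acts as $\theta_\alpha$. Taking the residue of \eqref{Ofact} at $1/w_i$ shows that $\bar q_iq_i\propto Q_\theta$ to leading order. So for each $(\alpha,i)$ exactly one of $q_i(\theta_\alpha)$ and $\bar q_i(\theta_\alpha)$ survives. After column operations, the matrix splits into one block for each site, with entries proportional to
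\[
\oint_{\gamma_j}\frac{dy}{y\,\chi(y)\,(1-w_iy)}\,.
\]
The polynomials $\prod_{i'\ne i}(1-w_{i'}y)$ form a basis of the polynomials of degree less than $N$. Up to non-zero factors, the $N$ contours evaluate them at $N$ distinct points. Each block is therefore invertible.
\end{proof}

\section{Conclusions and final remarks}

We have constructed twist-independent separated bases for $\gl(N|N)$ and $\gl(N+1|N)$ chains in oscillator representations, and computed the wave functions and the measure. For the $\mathfrak{psu}(2,2|4)$ singleton chain each site carries four labels,
\[
0<x_1\le x_2\ge x_3\ge x_4\,,\qquad x_j\in\hf\ZZ\,,\quad x_4\in\{0,\hf\}\,.
\]
The first two may coincide only at a half-integer, and the other neighbouring labels only at an integer. The wave function of every eigenstate is
\begin{equation}
\boxed{\ \langle\bx|\Psi\rangle\propto\int d^k\xi\prod_{\alpha=1}^L\Big(\bQ^1_\alpha(x_{\alpha1})\bQ^2_\alpha(x_{\alpha2})-\bQ^2_\alpha(x_{\alpha1})\bQ^1_\alpha(x_{\alpha2})\Big)\bQ_\alpha(x_{\alpha3})\,\bQ_\alpha(x_{\alpha4})\,,\ }
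\end{equation}
and its overlaps with factorised states are $4L\times4L$ determinants.

The measure in \eqref{measure} has no factor coupling different variables, in contrast with the determinantal measure of bosonic chains \cite{GLRV,GLR}. For one site this is the cancellation between the even and odd Jacobians in \eqref{roots}. Since $\cJ$ is twist-independent, \eqref{det} applies in particular to overlaps between eigenstates of compact chains with different twists.

An oscillator chain of any $\mathfrak u(p,q|n)$ is a closed sector of one of our chains, obtained by leaving some flavours empty. Its eigenvectors are thus given by the same formulae, on a spanning set of covectors. For compact chains section~\ref{sec:basis} selects a basis from this set, but we do not claim that it is twist-independent.

Our assumptions should be kept in mind. The twist eigenvalues are distinct and non-zero throughout. Theorem~\ref{T1} holds whenever $\theta_\alpha-\theta_\beta\notin\ZZ$, while Theorems~\ref{T2} and \ref{T3} are proved for generic $\theta$. The homogeneous untwisted chain has to be reached as a limit. The compact basis is given by the explicit product \eqref{basis}. The non-compact basis is computable as a series in $\epsilon$, but its rational form is only shown to exist, as a solution of \eqref{lin}.

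Some questions remain. First, the operators $\X_\omega$ give the lowest symmetric functions of the separated variables in terms of Yangian generators. We expect a complete commuting $\mathbb B$-operator to exist as a quantum Berezinian, but we have not constructed it. Second, for representations with several rows the $\be_x$ should be replaced by Pl\"ucker coordinates and their odd partners, in line with \cite{RV2}. Finally, \eqref{F} and \eqref{det} involve only Q-functions, so one may look for their counterparts in the quantum spectral curve at finite coupling.

\begin{thebibliography}{99}
\bibitem{Skl} E.~K.~Sklyanin, \emph{Separation of variables: new trends}, Prog.\ Theor.\ Phys.\ Suppl.\ 118 (1995) 35.
\bibitem{BS} N.~Beisert and M.~Staudacher, \emph{The $\mathcal N=4$ SYM integrable super spin chain}, arXiv:hep-th/0307042.
\bibitem{GLS} N.~Gromov, F.~Levkovich-Maslyuk and G.~Sizov, \emph{New construction of eigenstates and separation of variables for SU(N) quantum spin chains}, arXiv:1610.08032.
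\bibitem{MN} J.~M.~Maillet and G.~Niccoli, \emph{On quantum separation of variables}, J.\ Math.\ Phys.\ 59 (2018) 091417.
\bibitem{RV1} P.~Ryan and D.~Volin, \emph{Separated variables and wave functions for rational $\gl(N)$ spin chains in the companion twist frame}, arXiv:1810.10996.
\bibitem{RV2} P.~Ryan and D.~Volin, \emph{Separation of variables for rational $\gl(n)$ spin chains in any compact representation, via fusion, embedding morphism and B\"acklund flow}, arXiv:2002.12341.
\bibitem{CGL} A.~Cavagli\`a, N.~Gromov and F.~Levkovich-Maslyuk, \emph{Separation of variables and scalar products at any rank}, arXiv:1907.03788.
\bibitem{GLRV} N.~Gromov, F.~Levkovich-Maslyuk, P.~Ryan and D.~Volin, \emph{Dual separated variables and scalar products}, arXiv:1910.13442.
\bibitem{GLR} N.~Gromov, F.~Levkovich-Maslyuk and P.~Ryan, \emph{Determinant form of correlators in high rank integrable spin chains via separation of variables}, arXiv:2011.08229.
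\bibitem{GL} N.~Gromov and F.~Levkovich-Maslyuk, \emph{New compact construction of eigenstates for supersymmetric spin chains}, arXiv:1805.03927.
\bibitem{MNV} J.~M.~Maillet, G.~Niccoli and L.~Vignoli, \emph{Separation of variables bases for integrable $gl_{\mathcal M|\mathcal N}$ and Hubbard models}, arXiv:1907.08124.
\bibitem{BBLR} T.~Bargheer, C.~Bercini, G.~Lefundes and P.~Ryan, \emph{Structure constants from Q-systems and separation of variables}, arXiv:2603.26617.
\bibitem{Sol} L.~Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math.\ J.\ 22 (1963) 57.
\bibitem{DLM} P.~Desrosiers, L.~Lapointe and P.~Mathieu, \emph{Classical symmetric functions in superspace}, J.\ Algebraic Combin.\ 24 (2006) 209.
\bibitem{CG} E.~Cremmer and J.-L.~Gervais, \emph{The quantum group structure associated with non-linearly extended Virasoro algebras}, Commun.\ Math.\ Phys.\ 134 (1990) 619.
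\bibitem{TZZ} Z.~Tsuboi, A.~Zabrodin and A.~Zotov, \emph{Supersymmetric quantum spin chains and classical integrable systems}, arXiv:1412.2586.
\bibitem{Hai} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent.\ Math.\ 149 (2002) 371.
\bibitem{Tsu} Z.~Tsuboi, \emph{Solutions of the T-system and Baxter equations for supersymmetric spin chains}, arXiv:0906.2039.
\bibitem{KLV} V.~Kazakov, S.~Leurent and D.~Volin, \emph{T-system on T-hook: Grassmannian solution and twisted quantum spectral curve}, arXiv:1510.02100.
\bibitem{KV} V.~Kazakov and P.~Vieira, \emph{From characters to quantum (super)spin chains via fusion}, arXiv:0711.2470.
\bibitem{MR} A.~Molev and E.~Ragoucy, \emph{The MacMahon Master Theorem for right quantum superalgebras and higher Sugawara operators for $\widehat{\gl}(m|n)$}, arXiv:0911.3447.
\bibitem{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Bispectral and $(\gl_N,\gl_M)$ dualities, discrete versus differential}, Adv.\ Math.\ 218 (2008) 216.
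\end{thebibliography}

\end{document}
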